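\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[centering, margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Hochschild cohomology of the moduli of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli stack $\Mb_{g,n}$ of stable curves is rigid, by a theorem of Hacking, and Okawa and Sano proved that its second Hochschild cohomology group vanishes for all but finitely many $(g,n)$. We study the higher groups. We show that, for $(g,n)\neq(2,0)$, the Hochschild cohomology of $\Mb_{g,n}$ equals the cohomology of its structure sheaf in every degree below $2g-3+n$. This bound is sharp in every genus as soon as $n\geq\max\{g,4\}$. The proof rests on a Bott-type vanishing theorem for differential forms twisted by the canonical bundle, which we establish on $\Mb_{g,n}$ and on the components of its inertia stack.
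\end{abstract}

\maketitle

\section{Introduction}

The Hochschild cohomology of a smooth proper Deligne--Mumford stack $X$ over $\mathbb{C}$ is
\begin{align*}
\HH^i(X)=\Ext^i_{X\times X}(\Delta_*\OO_X,\Delta_*\OO_X).
\end{align*}
It governs the deformation theory of the category of coherent sheaves on $X$. It contains $H^i(X,\OO_X)$ as a direct summand. The other summands are the groups $H^q(X,\Lambda^pT_X)$ with $p>0$ and $p+q=i$, together with contributions from the twisted sectors of the inertia stack.

In \cite{hacking}, Hacking proved Kapranov's conjecture that $H^1(\Mb_{g,n},T)=0$. Manin and Smirnov then asked whether $\Mb_{g,n}$ has noncommutative deformations \cite{manin-smirnov}. Okawa and Sano \cite{okawa-sano} showed that $\HH^2(\Mb_{g,n})=0$, with the exception of $(g,n)=(0,5)$ and possibly of eight pairs with $g>0$. Their proof includes a classification of the twisted sectors of codimension at most two, and it uses the Hochschild--Kostant--Rosenberg theorem for stacks of Fu, Porta, Scherotzke and Sibilla \cite{fpss}. This leaves the problem of deciding how far the vanishing continues. To our knowledge, no comparable result was known in any degree $i\geq3$. We find the exact range.

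\begin{theorem}\label{main theorem}
Let $2g-2+n>0$ and $(g,n)\neq(2,0)$. Then
\begin{align*}
\HH^i(\Mb_{g,n})=H^i(\Mb_{g,n},\OO)\quad\text{for all } i<2g-3+n.
\end{align*}
If $n\geq\max\{g,4\}$, the left side is strictly larger than the right side for $i=2g-3+n$.
\end{theorem}

For instance, for $n\geq4$ the first nonzero Hochschild cohomology group of $\Mb_{0,n}$ in positive degree is $\HH^{n-3}$. The theorem also implies that, for each $1\leq i\leq10$, the group $\HH^i(\Mb_{g,n})$ vanishes for all but finitely many $(g,n)$, a statement that fails for $i=11$ (see Section \ref{low section}). The pair $(2,0)$ is excluded because the hyperelliptic involution contributes to $\HH^0$.

By Serre duality, the problem is to bound the cohomology of differential forms twisted by the canonical bundle $K$ of $\Mb_{g,n}$. In Section \ref{strata section} we resolve these sheaves by logarithmic forms on the boundary strata. In Section \ref{positivity section} we compute the cohomology of the terms on fiber powers of the universal curve, and obtain the following. Note that $K$ itself need not be nef.

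\begin{theorem}\label{bott theorem}
Let $L$ be a nef line bundle on $\Mb_{g,n}$. Then $H^j(\Mb_{g,n},\Omega^p\otimes K\otimes L)=0$ for $j>p>0$. In particular,
\begin{align*}
H^q(\Mb_{g,n},\Lambda^pT)=0\quad\text{for } p>0,\ p+q<3g-3+n.
\end{align*}
\end{theorem}

For $p=1$ our argument is essentially Hacking's. From \cite{hacking} we take the use of Keel's positivity theorem on the universal curve, and of the $\psi$-classes along the boundary, which also play this role in \cite{okawa-sano}. Passing to fiber powers is a device of Viehweg \cite{viehweg}. An analytic counterpart of the positivity involved is the dual Nakano negativity of the Weil--Petersson metric, due to Liu, Sun and Yau \cite{lsy}.

Most of the work concerns the twisted sectors, which we treat without classifying them. An automorphism that permutes nodes introduces a negative boundary term, and we show that this costs at most $g$ cohomological degrees. Section \ref{double section} deals with involutions. There, part of the negative term is absorbed by $\psi$-classes, and the rest is removed by an induction that has at most $g$ steps. In Section \ref{main section} we handle automorphisms of higher order by a dimension count, exhibit a class in degree $2g-3+n$, and prove Theorem \ref{main theorem}.

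\section{Moduli stacks and their strata}\label{strata section}

We work over $\mathbb{C}$. Unless stated otherwise, a stack is a smooth, connected, proper Deligne--Mumford stack. Such a stack is the image of a smooth projective variety of the same dimension, and a line bundle is nef or big if its pullback to that variety is. We often omit pullbacks from the notation, and we write line bundles additively when discussing positivity.

\begin{lemma}\label{pullback}
Let $f:X'\to X$ be a surjective morphism of stacks of the same dimension $d$, and let $F$ be a vector bundle on $X$. Then $f^*:H^j(X,\Omega^p_X\otimes F)\to H^j(X',\Omega^p_{X'}\otimes f^*F)$ is injective.
\end{lemma}

\begin{proof}
By Serre duality, a nonzero class has nonzero cup product with some class in $H^{d-j}(X,\Omega_X^{d-p}\otimes F^\vee)$. Pullback respects cup products, and on $H^d(\Omega^d)=\mathbb{C}$ it is multiplication by $\deg f\neq0$.
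\end{proof}

\subsection{Twisted sectors}

A \emph{sector} of $X$ is a connected component $Z$ of its inertia stack. It is smooth, and $Z\to X$ is finite and unramified, with normal bundle $N_Z$ of some rank $c_Z$. The sector of identity automorphisms is $X$ itself, and the others are called twisted. We use the following form of the Hochschild--Kostant--Rosenberg theorem \cite[Corollary 4.16]{fpss}, proved earlier for quotients by finite groups in \cite{ach}:
\begin{align*}
\HH^i(X)\cong\bigoplus_Z\ \bigoplus_{p+q+c_Z=i}H^q(Z,\Lambda^pT_Z\otimes\det N_Z).
\end{align*}
Since $K_Z=K_X\otimes\det N_Z$, Serre duality turns this into
\begin{align}\label{hkr}
\HH^i(X)^\vee\cong\bigoplus_Z\bigoplus_{p\geq0}H^{p+\dim X-i}(Z,\Omega^p_Z\otimes K_X).
\end{align}
The term with $Z=X$ and $p=0$ is $H^i(X,\OO_X)^\vee$.

\begin{definition}
A line bundle $M$ on a stack $Z$ has \emph{level at most $r$} if $H^j(Z,\Omega^p_Z\otimes M)=0$ for all $p\geq0$ and $j>p+r$.
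\end{definition}

Such a bound can be checked after a pullback as in Lemma \ref{pullback}. By the K\"unneth formula, these bounds add under exterior tensor products.

\subsection{Families of stable curves}

For a family $\pi:\mathcal{C}\to X$ of stable pointed curves, with divisor of markings $\Sigma$, we write
\begin{align*}
\omega_\pi^{\log}=\omega_\pi(\Sigma),\qquad E_\pi=\pi_*(\omega_\pi^{\otimes2}(\Sigma)),
\end{align*}
and $\psi_x$ for the cotangent line at a marking $x$. Relative duality gives
\begin{align}\label{relative duality}
R\pi_*\big((\omega_\pi^{\log})^{-1}\big)=E_\pi^\vee[-1].
\end{align}
For the universal family, $E_\pi=\Omega^1(\log\partial)$, where $\partial\subset\Mb_{g,n}$ is the boundary. We refer to \cite{acg} for this and the other standard facts about boundary divisors and $\psi$-classes used below.

We say that $\pi$ has \emph{maximal variation} if its general fiber is smooth and the classifying map is generically finite onto its image. Keel proved that $\omega^{\log}$ is nef on the universal curve over $\Mb_{g,n}$, and big on every subvariety that is not contained in the Deligne--Mumford boundary \cite[Theorem 0.4]{keel}. The universal curve is $\Mb_{g,n+1}$, and $\omega^{\log}=\psi_{n+1}$. Since $\Mb_{0,3}$ is a point and $\psi_1$ is ample on $\Mb_{1,1}$, we can state this as follows.

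\begin{theorem}[Keel]\label{keel}
The bundles $\omega_\pi^{\log}$ on $\mathcal{C}$ and $\psi_x$ on $X$ are nef. If $\pi$ has maximal variation, they are also big.
\end{theorem}

\subsection{Strata and residues}\label{strata subsection}

Let $Y$ be a stack with a morphism to $\Mb_{h,P}$, where $P$ is a finite set of markings. Assume that in suitable \'etale local coordinates the morphism is
\begin{align}\label{local form}
t_e=u_e^{a_e},\qquad a_e\geq1,
\end{align}
on the smoothing parameters $t_e$ of the nodes, and is the identity on the remaining coordinates. We will take for $Y$ either $\Mb_{h,P}$ or a stack of double covers.

The divisor $\partial Y=\{\prod u_e=0\}$ has normal crossings, and its local branches correspond to the nodes. Let $\nu_k:Y^{(k)}\to Y$ parametrize a point together with a set of $k$ branches through it. A \emph{stratum} of codimension $k>0$ is a connected finite \'etale cover $S$ of a component of $Y^{(k)}$, on which the $k$ chosen nodes and their branches are labeled. The stratum of codimension $0$ is $Y$.

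Normalizing the chosen nodes gives families $\pi_v:\mathcal{C}_v\to S$ of stable pointed curves, indexed by the vertices of a connected graph. The markings that arise from the nodes are called \emph{half-edges}. The morphism $S\to\prod_v\Mb_{h_v,P_v}$ is surjective and again has the form (\ref{local form}). Hence
\begin{align}\label{stratum formulas}
\Omega^1_S(\log\partial S)=\bigoplus_vE_{\pi_v},\qquad K_Y|_S=K_S\otimes\bigotimes_eN_e^\vee,\qquad (N_e^\vee)^{\otimes a_e}=\psi_x\otimes\psi_{x'}.
\end{align}
Here $e$ runs over the chosen nodes, $N_e$ is the normal bundle of the branch $\{u_e=0\}$, and $x,x'$ are the half-edges of $e$. Choosing further nodes gives strata of $S$, which are also strata of $Y$.

\begin{lemma}\label{residues}
Let $M$ be a line bundle on $Y$ and let $p,r\geq0$. Suppose that
\begin{align*}
H^j(S,\Omega_S^{p-k}(\log\partial S)\otimes M)=0\quad\text{for } j>r,
\end{align*}
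for every stratum $S$ of codimension $k\leq p$. Then $H^j(Y,\Omega^p_Y\otimes M)=0$ for $j>p+r$.
\end{lemma}

\begin{proof}
Let $\epsilon_k$ be the line bundle on $Y^{(k)}$ given by the sign character of the permutations of the branches, and let $G^k=\nu_{k*}(\Omega^{p-k}_{Y^{(k)}}(\log\partial Y^{(k)})\otimes\epsilon_k)$. The residue maps form a complex
\begin{align*}
0\to\Omega^p_Y\to G^0\to G^1\to\cdots\to G^p\to0.
\end{align*}
It is exact. Indeed, on the affine line this is the exactness of $0\to\Omega^\bullet\to\Omega^\bullet(\log0)\to\mathbb{C}\cdot d\log u\to0$, and the general case is \'etale locally an exterior tensor product of such resolutions with the forms in the remaining variables. By Lemma \ref{pullback}, $H^j(Y,G^k\otimes M)=0$ for $j>r$. The hypercohomology spectral sequence gives the result.
\end{proof}

\section{Positivity and cohomology}\label{positivity section}

\begin{definition}
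A vector bundle on a stack $X$ is \emph{standard} if it is a direct summand of a finite direct sum of bundles $E_{\pi_1}\otimes\cdots\otimes E_{\pi_m}$, where $m\geq0$ and the $\pi_i$ are families of stable pointed curves over $X$.
\end{definition}

Pullbacks and exterior powers of standard bundles are standard. In particular, by (\ref{stratum formulas}), so are the bundles of logarithmic forms on a stratum.

\begin{proposition}\label{fiber powers}
Let $L$ be a nef line bundle and $F$ a vector bundle on a stack $X$. Suppose that one of the following holds:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $F$ is standard and $L$ is big;
\item $F$ is a direct summand of $E_\pi^{\otimes m}$, where $m>0$ and $\pi$ has maximal variation.
\end{enumerate}
Then $H^j(X,K_X\otimes F\otimes L)=0$ for $j>0$.
\end{proposition}

\begin{proof}
We may assume $F=E_{\pi_1}\otimes\cdots\otimes E_{\pi_m}$, with all $\pi_i=\pi$ in case (b). By Lemma \ref{pullback}, we may replace $X$ by any smooth projective variety of the same dimension that maps onto it.

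After such a replacement, each $\pi_i$ is obtained by gluing families $\pi_{iv}$ with smooth general fiber. Taking residues of quadratic differentials at the glued nodes shows that $\bigoplus_vE_{\pi_{iv}}$ is a subbundle of $E_{\pi_i}$ with trivial quotient. So it suffices to treat the case where every $\pi_i$ has smooth general fiber, which is automatic in (b). We may also assume that the singular fibers lie over a simple normal crossing divisor.

Let $f:W=\mathcal{C}_1\times_X\cdots\times_X\mathcal{C}_m\to X$ be the fiber product. It is flat with reduced Cohen--Macaulay fibers, and its general fiber is smooth and connected, so $W$ is a normal variety. \'Etale locally it is defined by equations $x_iy_i=\phi_i$, where the $\phi_i$ are monomials in coordinates on $X$. Thus $W$ has toric, hence rational, singularities.

By Theorem \ref{keel}, the line bundle $\mathcal{L}=f^*L+\sum_i\omega^{\log}_{\pi_i}$ is nef. It is also big. To see this, recall that the sum of a nef and relatively ample bundle and the pullback of a nef and big bundle is big. In case (a) apply this to $W\to X$, and in case (b) to $W\to\mathcal{C}_1$. Kawamata--Viehweg vanishing on a resolution of $W$ now gives $H^l(W,\mathcal{L}^{-1})=0$ for $l<\dim X+m$. By (\ref{relative duality}) and the K\"unneth formula,
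\begin{align*}
Rf_*\mathcal{L}^{-1}=F^\vee\otimes L^{-1}[-m].
\end{align*}
Therefore $H^q(X,F^\vee\otimes L^{-1})=0$ for $q<\dim X$, and we conclude by Serre duality.
\end{proof}

The next statement also follows from Koll\'ar's semipositivity theorem \cite{kollar}.

\begin{corollary}\label{nef determinant}
The determinant of a standard bundle is nef.
\end{corollary}

\begin{proof}
We may assume that $X$ is a smooth projective curve. Let $M$ be the determinant and let $L$ have degree $1$. Every $M^{\otimes m}$ with $m>0$ is standard, so $H^0(X,M^{-m}\otimes L^{-1})=0$. This forces $\deg M\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bott theorem}]
We apply Lemma \ref{residues} with $Y=\Mb_{g,n}$, $M=K\otimes L$ and $r=0$. For the stratum $Y$ we use Proposition \ref{fiber powers}(b), since $p>0$. On a stratum $S$ of positive codimension, $K|_S-K_S$ is the sum of the $\psi$-classes of all the half-edges. Every vertex has a half-edge, so this sum is nef and big by Theorem \ref{keel}, and Proposition \ref{fiber powers}(a) applies. The last statement follows by taking $L=\OO$ and using Serre duality.
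\end{proof}

\begin{corollary}\label{level zero}
If $L$ is nef and big on $\Mb_{g,n}$, then $K\otimes L$ has level at most $0$.
\end{corollary}

\begin{proof}
Use Theorem \ref{bott theorem} for $p>0$ and Proposition \ref{fiber powers}(a) for $p=0$.
\end{proof}

\section{The case of double covers}\label{double section}

In this section $P=B\sqcup U$, with $|B|$ even and $2h-2+|P|>0$. Let $Y$ be a connected component of the stack of admissible $\mathbb{Z}/2$-covers of curves in $\Mb_{h,P}$ that are ramified at the markings in $B$ and unramified at those in $U$, with a chosen point above each marking. The covers are \'etale away from the markings and the nodes, and they may be disconnected. By \cite{acv} (see also \cite{harris-mumford}), $Y$ is smooth and proper, and $Y\to\Mb_{h,P}$ has the form (\ref{local form}), with $a_e=1$ at an unramified node and $a_e=2$ at a ramified node. We put
\begin{align*}
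\mu(h,b)=\max\{2h-1+b/2,\,0\}.
\end{align*}
If the covers are connected, their genus is $\mu(h,|B|)$.

\begin{notation}
Let $S$ be a stratum of $Y$. Each $\mathcal{C}_v$ inherits a double cover, so its markings, including the half-edges, are divided into a set $B_v$ of ramified ones, of even size, and a set $U_v$ of unramified ones. We write
\begin{align*}
\mu(S)=\sum_v\mu(h_v,|B_v|),\qquad\psi_S^{\rm un}=\sum_v\sum_{x\in U_v}\psi_x,
\end{align*}
and $\psi_S^{\rm ram}$ for the sum of the $\psi$-classes of the ramified half-edges. Let $R_S\subset\partial S$ be the union of the branches that correspond to unramified nodes of the curves $\mathcal{C}_v$.

A node of a fiber of $\mathcal{C}_v$ is \emph{trivial} if it separates the fiber into two parts, one of which has arithmetic genus $0$ and contains no point of $B_v$. Such a node is unramified, by parity. The other unramified nodes are \emph{essential}. Accordingly, $R_S=R_S^{\rm tr}+R_S^{\rm ess}$.
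\end{notation}

Our goal is to control the effect of twisting by $-R_Y$. The trivial nodes are absorbed by the following lemma.

\begin{lemma}\label{absorb}
Suppose $U\neq\emptyset$. Let $\Delta\subset\Mb_{h,B\sqcup U}$ be the sum of the boundary divisors whose node cuts off a rational curve with no point of $B$. Then $\sum_{x\in U}\psi_x-\Delta$ is nef and big.
\end{lemma}

\begin{proof}
Write $U=\{1,\ldots,r\}$, and let $\delta_I$ be the divisor of curves with a rational tail marked by $I$. Whenever it is defined, let $\psi'_i$ be the pullback of $\psi_i$ from $\Mb_{h,B\sqcup\{1,\ldots,i\}}$. It is nef, and
\begin{align*}
\psi'_i=\psi_i-\sum_{I\subset U,\ \min I=i,\ |I|\geq2}\delta_I.
\end{align*}
If $h>0$ or $B\neq\emptyset$, all the $\psi_i'$ are defined and our class is $\sum_{i\geq1}\psi'_i$.

If $h=0$ and $B=\emptyset$, then $\psi_1+\psi_2$ is the sum of the boundary divisors that separate $1$ from $2$. Every other boundary divisor is $\delta_I$ for a unique $I\subset\{3,\ldots,r\}$, so our class is $\sum_{i\geq3}\psi'_i$. In both cases the sum includes the big class $\psi'_r=\psi_r$.
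\end{proof}

The essential nodes, on the other hand, lower the value of $\mu$.

\begin{lemma}\label{mu drops}
If $S'$ is a stratum of $S$, then $\mu(S')\leq\mu(S)$. The inequality is strict if one of the newly chosen nodes is essential.
\end{lemma}

\begin{proof}
We can choose the nodes one at a time, starting with an essential one if there is any. So consider a single node at a vertex with invariants $(h,b)$. If it is nonseparating, then $\mu(h,b)\geq1$, and the new value is $\mu(h-1,b)$ or $\mu(h-1,b+2)$, which is smaller. A trivial node leaves the value unchanged.

Any other node produces two vertices with $(h_i,b_i)\neq(0,0)$, so that $2h_i-1+b_i/2\geq0$. The new value is then $2h-2+(b_1+b_2)/2$. This equals $\mu(h,b)$ if the node is ramified, and $\mu(h,b)-1$ if it is unramified.
\end{proof}

\begin{lemma}\label{induction}
Let $S$ be a stratum of $Y$, let $F$ be a standard bundle on $S$, and let $M$ be a line bundle such that $M-\frac12\psi_S^{\rm ram}$ is nef. If $S=Y$ and $U=\emptyset$, assume also that $K_Y\otimes F\otimes M$ has no higher cohomology. Then
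\begin{align*}
H^j(S,K_S\otimes F\otimes M\otimes\psi_S^{\rm un}(-R_S))=0\quad\text{for } j>\mu(S).
\end{align*}
\end{lemma}

\begin{proof}
We use induction on $\dim S$. Let $G=K_S\otimes F\otimes M\otimes\psi_S^{\rm un}(-R_S^{\rm tr})$ and $D=R_S^{\rm ess}$. The bundle in the statement is $G(-D)$.

First we check that $G$ has no higher cohomology. If $S=Y$ and $U=\emptyset$, then $R_S^{\rm tr}=0$ and this is our assumption. Otherwise, every vertex has an unramified marking or a ramified half-edge. The class $\frac12\psi_S^{\rm ram}+\psi_S^{\rm un}-R_S^{\rm tr}$ is pulled back from $\prod_v\Mb_{h_v,P_v}$. Its component on each factor is nef and big by Lemma \ref{absorb} and Theorem \ref{keel}; note that there are no trivial nodes when $U_v=\emptyset$. So Proposition \ref{fiber powers}(a) applies.

It remains to show that $H^j(G|_D)=0$ for $j>\mu(S)-1$. Let $I_k$ be the ideal of the reduced locus where at least $k$ branches of $D$ meet, so that $\OO_S(-D)=I_1\subset I_2\subset\cdots\subset\OO_S$. Let $D^{(k)}$ parametrize points with $k$ chosen branches of $D$, and let $D'\subset D^{(k)}$ be the divisor of the other branches of $D$. In local coordinates, $I_{k+1}/I_k$ is spanned by the monomials in which exactly $k$ of the variables defining $D$ are absent. This identifies $I_{k+1}/I_k$ with the pushforward of $\OO_{D^{(k)}}(-D')$.

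Let $S'$ be a stratum covering a component of $D^{(k)}$, with $k\geq1$. The newly chosen nodes are unramified, so (\ref{stratum formulas}) gives
\begin{align*}
(K_S+\psi_S^{\rm un})|_{S'}=K_{S'}+\psi_{S'}^{\rm un},\qquad\psi_S^{\rm ram}|_{S'}=\psi_{S'}^{\rm ram}.
\end{align*}
Moreover $R_S^{\rm tr}|_{S'}+D'=R_{S'}$. Therefore
\begin{align*}
G|_{S'}(-D')=K_{S'}\otimes F\otimes M\otimes\psi_{S'}^{\rm un}(-R_{S'}).
\end{align*}
By induction this has no cohomology above degree $\mu(S')$, and $\mu(S')\leq\mu(S)-1$ by Lemma \ref{mu drops}. Lemma \ref{pullback} gives the same vanishing for $G\otimes I_{k+1}/I_k$, and hence for $G|_D$.
\end{proof}

\begin{proposition}\label{double covers}
Let $A$ be a line bundle on $Y$ such that $A-\sum_{x\in U}\psi_x$ is nef. If $U=\emptyset$, assume also that $K_Y\otimes A$ has no higher cohomology. Then $K_Y\otimes A(-R_Y)$ has level at most $\mu(h,|B|)$.
\end{proposition}

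\begin{proof}
Fix $p\geq0$ and a stratum $S$ of codimension $k\leq p$. The restriction of $\OO_Y(-R_Y)$ to $S$ is the product of $\OO_S(-R_S)$ and the bundles $N_e^\vee$ of the chosen nodes that are unramified. By (\ref{stratum formulas}),
\begin{align*}
(K_Y\otimes A(-R_Y))|_S=K_S\otimes M\otimes\psi_S^{\rm un}(-R_S),\qquad M=\Big(A-\sum_{x\in U}\psi_x\Big)+\sum_eN_e^\vee,
\end{align*}
where $e$ runs over all the chosen nodes. The same formulas show that $M-\frac12\psi_S^{\rm ram}$ is nef.

Apply Lemma \ref{induction} with $F=\Omega_S^{p-k}(\log\partial S)$. When $S=Y$ and $U=\emptyset$, its extra hypothesis holds by Proposition \ref{fiber powers}(b) if $p>0$, and by assumption if $p=0$. Since $\mu(S)\leq\mu(h,|B|)$, the result follows from Lemma \ref{residues}.
\end{proof}

\section{The case of an arbitrary automorphism}\label{main section}

Let $Z$ be a sector of $\Mb_{g,n}$, and let $(C,\sigma)$ be a general point of $Z$. The automorphism $\sigma$ acts on the dual graph $\Gamma$ of $C$, fixing the $n$ markings.

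\begin{notation}
For a vertex $v$ of $\Gamma$, let $C_v$ be the corresponding component of the normalization, $g_v$ its genus, and $P_v$ its set of markings and half-edges. Let $k_v$ be the size of the orbit $[v]$, and let $s_v$ be the order of $\tau_v=\sigma^{k_v}|_{C_v}$.

Consider the pairs formed by a curve in $\Mb_{g_v,P_v}$ and an automorphism of the underlying curve that permutes $P_v$ as $\tau_v$ does. We call $Z_v$ the connected component of their moduli stack that contains $(C_v,\tau_v)$. On $Z_v$ we write $K_v$ for the pullback of the canonical bundle of $\Mb_{g_v,P_v}$, and $\Psi_v$ for the product of the $\psi$-classes of the half-edges at $v$.
\end{notation}

The stack $Z_v$ is finite over $\Mb_{g_v,P_v}$. It is smooth, being locally the fixed locus of an automorphism of finite order. Choose one vertex in each orbit. Taking $k_v$ copies of a curve in each $Z_v$ and gluing them according to $\Gamma$, we obtain a finite morphism
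\begin{align}\label{gluing}
\gamma:\prod_{[v]}Z_v\to Z,\qquad\gamma^*K=\boxtimes_{[v]}\,(K_v\otimes\Psi_v)^{\otimes k_v},
\end{align}
where the formula comes from (\ref{stratum formulas}). Since $(C,\sigma)$ is general, all the nodes of $C$ persist in a deformation of $(C,\sigma)$. So $\gamma$ is surjective, and its source has the same dimension as $Z$.

\subsection{Vanishing on the sectors}

We attach to each orbit the number
\begin{align*}
\ell_v=\begin{cases}
0&\text{if } k_vs_v=1,\\
k_vg_v&\text{if } k_vs_v=2,\\
\dim Z_v&\text{if } k_vs_v\geq3.
\end{cases}
\end{align*}

\begin{lemma}\label{factors}
Suppose $c_Z>0$. Then $(K_v\otimes\Psi_v)^{\otimes k_v}$ has level at most $\ell_v$ on $Z_v$.
\end{lemma}

\begin{proof}
If $k_vs_v\geq3$, there is nothing to prove. If $k_v=s_v=1$, then $Z_v=\Mb_{g_v,P_v}$. Since $\sigma$ is not the identity, $v$ has a half-edge, so $\Psi_v$ is nef and big and Corollary \ref{level zero} applies.

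Suppose $k_v=2$ and $s_v=1$. Again $Z_v=\Mb_{g_v,P_v}$, and now $P_v$ is a nonempty set of half-edges. We regard $Z_v$ as the stack $Y$ of trivial double covers with all the chosen points on one sheet, so that $B=\emptyset$, $U=P_v$ and $R_Y=\partial Y$. If $\pi$ is the universal family, then
\begin{align*}
(K_v\otimes\Psi_v)^{\otimes2}=K_Y\otimes A(-R_Y),\qquad A=\det E_\pi\otimes\Psi_v^{\otimes2}.
\end{align*}
By Corollary \ref{nef determinant} and Proposition \ref{double covers}, the level is at most $\mu(g_v,0)\leq2g_v$.

Finally, suppose $k_v=1$ and $s_v=2$. Let $h$ be the genus of $C_v/\tau_v$, let $B$ be the set of all branch points, and let $U$ be the set of pairs of half-edges exchanged by $\tau_v$. The quotient marked by $B\sqcup U$ is stable. Let $Y$ be the stack of Section \ref{double section} that contains this cover. Forgetting the ramification points that are not in $P_v$ and stabilizing, we get a family $\pi$ over $Y$ and a generically finite surjection $Y\to Z_v$. By Lemma \ref{pullback}, we may work on $Y$.

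A component contracted by the stabilization is rational and contains a forgotten ramification point. So it contains exactly two ramification points and, by stability of its quotient, at least one conjugate pair of special points. It follows that both ramification points are forgotten and that its only other special points are two conjugate nodes. These become a single node, whose smoothing parameter is the product of theirs. Hence the boundary of $\Mb_{g_v,P_v}$ pulls back with multiplicity $1$ along the branches of $\partial Y$ given by ramified nodes, and with multiplicity $2$ along the others. Its pullback is therefore $\partial Y+R_Y$.

These contractions change neither the $\psi$-classes of $P_v$ nor the space of quadratic differentials. Write $E_\pi=E^+\oplus E^-$ for the eigenbundles of the involution. An invariant quadratic differential has even order at a ramification point. So $E^+$ consists of the pullbacks of the quadratic differentials on the quotient with at most simple poles along $B\sqcup U$. That is, $E^+=\Omega^1_Y(\log\partial Y)$, and we obtain
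\begin{align*}
K_v\otimes\Psi_v=\det E_\pi\otimes\Psi_v(-\partial Y-R_Y)=K_Y\otimes A(-R_Y),\qquad A=\det E^-\otimes\Psi_v.
\end{align*}
The class $A-\sum_{x\in U}\psi_x$ is nef by Corollary \ref{nef determinant}. If $v$ has a half-edge, then $A$ is big. If it has none, then $C=C_v$ and $E^-$ has rank $c_Z>0$. In either case $K_Y\otimes A$ has no higher cohomology, by part (a) or (b) of Proposition \ref{fiber powers}. Proposition \ref{double covers} now bounds the level by $\mu(h,|B|)=g_v$.
\end{proof}

\begin{lemma}\label{genus}
We have $\sum_{[v]}\ell_v\leq g$.
\end{lemma}

\begin{proof}
Call a half-edge \emph{heavy} if it is not fixed by $\sigma^2$. The two halves of an edge are both heavy or both not. Let $m_v$ be the number of heavy half-edges at $v$, and put
\begin{align*}
w_v=\begin{cases}g_v&\text{if } m_v=0,\\ g_v-1+m_v/2&\text{if } m_v>0.\end{cases}
\end{align*}
Choose a rooted spanning tree of $\Gamma$. A vertex with $m_v=0$, other than the root, is joined to its parent by an edge that is not heavy. So $\Gamma$ has at least $\frac12\sum_vm_v+\#\{v\mid m_v=0\}-1$ edges. Since $g-1$ is the sum of $\sum_v(g_v-1)$ and the number of edges, we get
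\begin{align*}
g\geq\sum_vw_v=\sum_{[v]}k_vw_v.
\end{align*}
It suffices to show that $\ell_v\leq k_vw_v$. If $k_vs_v\leq2$, then $m_v=0$ and this is clear.

Suppose $ks\geq3$, where $k=k_v$ and $s=s_v$. Let $h$ be the genus of $C_v/\tau_v$, let $e_1,\ldots,e_b$ be the ramification indices over the branch points, and let $f$ be the number of free $\tau_v$-orbits in $P_v$. Then $\dim Z_v=3h-3+b+f$. A point of a free orbit has a $\sigma$-orbit of size $ks$, so it is a heavy half-edge, and $m_v\geq sf$. By the Riemann--Hurwitz formula,
\begin{align*}
\theta:=\frac{g_v-1}{s}+\frac f2=h-1+\frac12\sum_{i=1}^b\Big(1-\frac1{e_i}\Big)+\frac f2.
\end{align*}
We have $\theta\geq0$, because stability forces $sf\geq2$ when $g_v=0$. If $ks=3$, every $e_i$ is $3$, and so $ks\theta=\dim Z_v+f/2$. If $ks\geq4$, then
\begin{align*}
ks\theta\geq4\theta\geq4h-4+b+2f\geq\dim Z_v-1+f.
\end{align*}
When $f\geq1$, it follows that $kw_v\geq k(g_v-1+sf/2)=ks\theta\geq\dim Z_v$. When $f=0$, the difference $kw_v-ks\theta$ is $k$ if $m_v=0$, and $km_v/2\geq3/2$ otherwise. Thus $kw_v\geq ks\theta+1\geq\dim Z_v$.
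\end{proof}

Combining (\ref{gluing}) with Lemmas \ref{factors} and \ref{genus}, we obtain the following.

\begin{theorem}\label{sector theorem}
Let $Z$ be a sector of $\Mb_{g,n}$ with $c_Z>0$. Then $H^j(Z,\Omega^p_Z\otimes K)=0$ for all $p\geq0$ and $j>p+g$. \qed
\end{theorem}

\subsection{A class in degree $2g-3+n$}

We now show that the loss of $g$ degrees does occur. We start with a computation in genus zero.

\begin{lemma}\label{spine}
Let $n\geq\max\{g,4\}$, and let $M=K\otimes\psi_1\otimes\cdots\otimes\psi_g$ on $\Mb_{0,n}$. Then $H^p(\Mb_{0,n},\Omega^p\otimes M)\neq0$ for some $p\geq0$. If $g=0$, we can take $p>0$.
\end{lemma}

\begin{proof}
Fix two markings $x,y$ on $\Mb_{0,m}$, $m\geq3$. Placing them at $0$ and $\infty$ identifies $\mathcal{M}_{0,m}$ with an open subset of the torus $\mathbb{G}_m^{m-2}/\mathbb{G}_m$. The invariant volume form has a simple pole along each boundary divisor that separates $x$ from $y$, and no other poles. The sum of these divisors is $\psi_x+\psi_y$. So we get a section $\eta$ of $K\otimes\psi_x\otimes\psi_y$, which is nonzero at every curve all of whose nodes separate $x$ from $y$. Since the $\psi$-classes are effective in genus zero, this proves the lemma for $g\geq2$, with $p=0$.

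If $g=0$ and $n=4$ or $5$, take $p=n-3$. The group is then dual to $H^0(K^{-1})$, which is nonzero for $\PP^1$ and for the quintic del Pezzo surface.

In the remaining cases put $p=2-g$, and choose disjoint triples $\{a_i,b_i,c_i\}\subset\{g+1,\ldots,n\}$ for $1\leq i\leq p$. Let $S\cong\Mb_{0,n-p}$ be the intersection of the divisors $\delta_{\{a_i,b_i\}}$. By (\ref{stratum formulas}), $M|_S=K_S\otimes\psi_x\otimes\psi_y$, where $x,y$ are the two half-edges if $g=0$, and the half-edge and the marking $1$ if $g=1$. The Gysin map sends $\eta\in H^0(S,M)$ to a class $\alpha\in H^p(\Mb_{0,n},\Omega^p\otimes M)$.

Let $V\cong(\Mb_{0,4})^p$ parametrize curves with $p$ varying tails, marked by the triples, that are attached to a fixed smooth pointed curve. For $(g,n)=(1,4)$ this means $V=\Mb_{0,4}$, and for $(g,n)=(0,6)$ it means $V=\delta_{\{a_1,b_1,c_1\}}$. The bundle $M$ has degree $-2+1=-1$ on each factor of $V$. Moreover, $V$ meets $S$ transversally in a single point $z$, and $\eta(z)\neq0$. Choose $u\in H^0(V,M^{-1})$ with $u(z)\neq0$. Gysin maps commute with transversal restriction, so $u\cdot\alpha|_V\in H^p(V,\Omega^p_V)$ is a nonzero multiple of the class of a point. Hence $\alpha\neq0$.
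\end{proof}

\begin{proposition}\label{sharp}
If $g\geq1$ and $n\geq\max\{g,4\}$, there is a twisted sector $Z$ of $\Mb_{g,n}$ such that $H^{p+g}(Z,\Omega^p_Z\otimes K)\neq0$ for some $p$.
\end{proposition}

\begin{proof}
Take a rational curve with $n-g$ markings and attach $g$ elliptic curves to it at their origins. Place one of the remaining markings at a point of order two on each of them. Let $\sigma$ act by $-1$ on the elliptic curves and trivially on the rational curve, and let $Z$ be the corresponding sector. Since $\sigma$ acts by $-1$ on each smoothing parameter, these nodes persist along $Z$. The dual graph has no automorphisms, so the finite morphism (\ref{gluing}) is birational, and hence an isomorphism
\begin{align*}
Z\cong Z_1^g\times\Mb_{0,n}.
\end{align*}
Here $Z_1$ is the sector of $\Mb_{1,2}$ given by the automorphism $-1$.

To describe $Z_1$, use the equation $y^2=x^3+ax+b$, with the first marking at infinity and the second at $(x,y)$. Eliminating $b$ identifies the complement of $\delta_{\{1,2\}}$ in $\Mb_{1,2}$ with the complement of the point $a=b=0$ in the weighted projective stack $\PP(2,3,4)$, with coordinates $x,y,a$. On this open set $K=\OO(-9)$ and $\psi_1=\OO(1)$, and $Z_1$ is the locus $\{y=0\}=\PP(2,4)$. Thus
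\begin{align*}
H^1(Z_1,K_{\Mb_{1,2}}\otimes\psi_1)=H^1(\PP(2,4),\OO(-8))=H^0(\PP(2,4),\OO(2))^\vee=\mathbb{C}.
\end{align*}
By (\ref{gluing}), $K|_Z$ is the exterior product of $g$ copies of $\OO(-8)$ and the bundle $M$ of Lemma \ref{spine}. We conclude by the K\"unneth formula.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $d=3g-3+n$. The statement is empty for $(g,n)=(1,1)$. For $(g,n)\neq(1,1),(2,0)$, the general pointed curve has no nontrivial automorphism, so every twisted sector has $c_Z>0$.

Suppose $i<d-g$, and consider the terms $H^{p+d-i}(Z,\Omega_Z^p\otimes K)$ of (\ref{hkr}). Those coming from twisted sectors vanish by Theorem \ref{sector theorem}. Those with $Z=\Mb_{g,n}$ and $p>0$ vanish by Theorem \ref{bott theorem}. Only $H^i(\Mb_{g,n},\OO)^\vee$ is left.

Now let $i=d-g$ and $n\geq\max\{g,4\}$. Then (\ref{hkr}) has a further nonzero term, given by Lemma \ref{spine} if $g=0$ and by Proposition \ref{sharp} if $g\geq1$.
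\end{proof}

\section{A note on low degrees}\label{low section}

By Hodge symmetry, Theorem \ref{main theorem} says that $\dim\HH^i(\Mb_{g,n})=h^{i,0}(\Mb_{g,n})$ in the stated range. These Hodge numbers vanish for $1\leq i\leq10$ and all $(g,n)$ \cite[Theorem 1]{bini-fontanari}, which gives the following.

\begin{corollary}
If $1\leq i\leq10$ and $2g+n>i+3$, then $\HH^i(\Mb_{g,n})=0$.
\end{corollary}

For $i=2$ this includes the pairs $(4,0)$, $(3,1)$, $(3,0)$ and $(2,2)$, which were left open in \cite{okawa-sano}. The corollary does not extend to $i=11$, because $\Mb_{1,n}$ carries a nonzero holomorphic $11$-form for every $n\geq11$ (see \cite{clp}). The spaces of holomorphic $i$-forms have been determined for all $i\leq18$ by Canning, Larson, Payne and Willwacher \cite{clpw}. For each such $i$, Theorem \ref{main theorem} therefore computes $\HH^i(\Mb_{g,n})$ for all but finitely many $(g,n)$.

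Our construction of a class in degree $2g-3+n$ uses a marked point on each elliptic tail. We have not determined whether the range of Theorem \ref{main theorem} can be enlarged when $n<\max\{g,4\}$.

\end{document}
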